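# A short octonionic proof of the Oxbury–Ramanan theorem on Galois Spin(8)-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oxbury and Ramanan attached to a non-cyclic trigonal curve $C$ of genus $g$ a projective moduli space of Galois $\mathrm{Spin}(8)$-bundles. It contains $\mathcal{SU}_C(2)$ and is smooth of dimension $7g-14$ elsewhere. We give a short proof. The normalised monodromy of a polystable Galois bundle is a list of unit octonions. If the list generates the octonions, the bundle is a stable smooth point. Otherwise the list lies in a quaternion subalgebra, and the bundle comes from $\mathcal{SU}_C(2)$.

## 1. The theorem

As in [OR, §4.1], let $C$ be a smooth complex projective curve of genus $g\ge3$ with a non-cyclic map $C\to\mathbb P^1$ of degree 3. Its Galois closure $X$ carries an action of $S_3$, with $X/S_3=\mathbb P^1$ and $X/\sigma_1=C$. Here $\sigma_i$ is the transposition fixing $i$. Let $p_1,p_2,p_3:X\to C$ be the three maps over $\mathbb P^1$, indexed modulo 3.

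The group $S_3$ also acts by triality on $G=\mathrm{Spin}(8,\mathbb C)$; see §2. Let $Z$ be the centre of $G$, and $M$ the moduli space of semistable $G$-bundles on $X$. Let $\mathcal{SU}_C(2)$ be the moduli space of semistable rank 2 bundles on $C$ with trivial determinant.

A **Galois bundle** is a holomorphic principal $G$-bundle $F\to X$ with a lift of the $S_3$-action, such that $s(yh)=s(y)s(h)$ for $y\in F$ and $h\in G$, and such that

**(L)** if $s\in S_3$ fixes $x\in X$, then $s$ fixes a point of $F_x$.

Condition (L) says that $s$ acts on $F_x\cong G$ by triality. For transpositions it is the reflection condition of [OR, Lemma 2.2.2]. For 3-cycles it is implicit in [OR], whose dimension count in §4.3 depends on it.

As in [OR], stability and S-equivalence refer to the underlying $G$-bundle. Let $\mathcal N_C\subset M$ be the set of classes of semistable Galois bundles. Part (a) below shows that forgetting the lift loses nothing.

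**Theorem.**

(a) *$\mathcal N_C$ is an irreducible projective variety. Its points correspond bijectively to isomorphism classes of polystable Galois bundles.*

(b) *There is an injective morphism $\mathcal{SU}_C(2)\to\mathcal N_C$, $E\mapsto F_E$, whose image is exactly the non-stable locus. The three rank 8 bundles associated with $F_E$ are*
$$(p_{i+1}^*E\otimes p_{i+2}^*E)\oplus(p_i^*E)^{\oplus2},\qquad i=1,2,3.$$

(c) *The complement of this image is non-empty and smooth of dimension $7g-14$. The $G$-bundles in it have automorphism group $Z$.*

### Previous work and what is new

This contains the main theorem of Oxbury and Ramanan [OR, Introduction and Theorem 4.2.2]. Theirs is the only earlier proof I know. It finds the non-stable locus by a case analysis of isotropic subbundles of ranks one to four, using the incidence geometry of three six-dimensional quadrics. It counts lifts by group cohomology, and obtains the dimension from the holomorphic Lefschetz formula.

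Later work treats twisted equivariant bundles in general: their projective moduli spaces [Ba], their description by representations [BBG], and their local types [DH]. To my knowledge it does not identify the non-stable locus in this case. No result of these papers or of [OR] is used below.

What is new is the proof. One short statement, Proposition 3, replaces the whole case analysis and also determines the automorphisms of stable bundles. The dimension is read off from the trivial bundle, with no fixed-point formula. We also prove projectivity, injectivity and the existence of stable points, which [OR] asserts without detailed argument. Irreducibility, the equality $\operatorname{Aut}F=Z$ at every stable point, and the uniqueness of the lift on every polystable bundle go beyond [OR].

Several ideas are borrowed. The bundles $F_E$ and the equivariant chart in Step 4 come from [OR]. The use of orbifold groups follows [NS, BS, BBG], and the affine space of $\bar\partial$-operators follows [AB]. Encoding involutions by unit octonions is an instance of the Glauberman–Doro correspondence between groups with triality and Moufang loops [Do].

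### Quoted results

Besides textbook facts on Lie groups and octonions, we use Ramanathan's general theory [R1, R2]. Let $K\subset G$ be a maximal compact subgroup, $\widetilde X$ the universal cover of $X$, and $\pi=\pi_1(X)$. Topological terms refer to the classical topology unless stated otherwise.

**(M1)** $M$ is projective and its stable locus $M^s$ is Zariski open. An algebraic (or holomorphic) family of semistable bundles induces an algebraic (or holomorphic) map to $M$. In any holomorphic family, the non-stable members form a closed analytic subset of the base.

**(M2)** The map $\phi\mapsto F_\phi=\widetilde X\times_\phi G$ induces a homeomorphism $\operatorname{Hom}(\pi,K)/K\to M$. The $F_\phi$ are exactly the polystable bundles, and holomorphic isomorphisms between them are flat. If $A$ is the centraliser of $\phi(\pi)$ in $K$, then $\operatorname{Aut}F_\phi$ is the complexification of $A$, and $F_\phi$ is stable if and only if $A$ is finite. Likewise, the points of $\mathcal{SU}_C(2)$ are the isomorphism classes of flat $SU(2)$-bundles on $C$ [NS].

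**(M3)** If $F$ is stable and $\operatorname{Aut}F=Z$, then a deformation of $F$ over a smooth base with bijective Kodaira–Spencer map gives a holomorphic chart of $M$ at $[F]$.

## 2. Triality

Write $\mathbb O=\mathbb H\oplus\mathbb H\ell$, with
$$(a+b\ell)(c+d\ell)=(ac-\bar db)+(da+b\bar c)\ell .$$
We recall some standard facts [Ha, CS]. Any two octonions generate an associative subalgebra, and the Moufang identity $(cx)(yc)=c(xy)c$ holds. The group $G_2=\operatorname{Aut}\mathbb O\subset SO(\mathbb O)$ has dimension 14, and it moves any proper subalgebra into $\mathbb H$.

Let $V_1,V_2,V_3$ be copies of $\mathbb O$, with identity elements $e_1,e_2,e_3$. The form $T=\operatorname{Re}(x_1x_2x_3)$ is independent of the bracketing and is cyclically symmetric. Cartan's triality theorem identifies compact $\mathrm{Spin}(8)$ with
$$K=\{(k_1,k_2,k_3)\in SO(\mathbb O)^3\text{ preserving }T\}.$$
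Its centre $Z$ consists of the triples of signs with product 1. We embed $G_2$ diagonally in $K$.

Let $S_3$ act on $V_1\oplus V_2\oplus V_3$ by permuting the coordinates, with odd permutations also conjugating them. This action preserves $T$, so it normalises $K$. The resulting action on $K$, and on its complexification $G$, is the triality action. Put $\widehat K=K\rtimes S_3$.

For a unit octonion $c$, the Moufang identity shows that
$$t_i(c):\quad x_i\mapsto cx_ic,\qquad x_{i+1}\mapsto\bar cx_{i+1},\qquad x_{i+2}\mapsto x_{i+2}\bar c$$
lies in $K$. The element $u(c)=t_2(c)t_3(\bar c)$ acts on $V_1$ by $x\mapsto cx\bar c$. We have
$$t_2(\bar c)e_1=c,\qquad u(c)e_1=e_1,\qquad u(c)e_2=c^3. \tag{1}$$

**Lemma 1.** *Let $k\in K$.*

1. *For $i\ne j$, the group $K$ is transitive on pairs of unit vectors in $V_i\times V_j$.*
2. *$k$ commutes with $\sigma_i$ if and only if $ke_i=e_i$.*
3. *$k$ commutes with a 3-cycle $\iff k\in G_2\iff k$ commutes with $S_3$.*

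*Proof.* Part 1 follows from (1) and symmetry.

Put $k_i'(x)=\overline{k_i(\bar x)}$. Invariance of $T$ means that
$$k_1'(xy)=k_2(x)k_3(y).$$
In particular $k_2$ and $k_3$ determine $k$. Taking $y=\bar x$ shows that $ke_1=e_1$ if and only if $k_2=k_3'$. Since $\sigma_1k\sigma_1=(k_1',k_3',k_2')$, part 2 follows.

If $k$ commutes with a 3-cycle, then $k=(h,h,h)$, and $h(1)h(x)=h'(x)=h(x)h(1)$. So $h(1)$ is real, and $h'(1)=h(1)^2$ gives $h(1)=1$. Hence $h'=h$ is an automorphism. Conversely, $G_2$ commutes with $S_3$. ∎

**Marks.** Call an element $ksk^{-1}$, with $k\in K$ and $1\ne s\in S_3$, *standard over $s$*. If $s=\sigma_i$, its *mark* is $ke_i$. If $s$ is a 3-cycle, its *marks* are $ke_1$ and $ke_2$. By Lemma 1, the marks are well defined and, given $s$, they determine the element. In particular,

> an element of $K$ commutes with a standard element if and only if it fixes its marks.

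The standard involution with mark $c\in V_i$ is $t_i(c)\sigma_i$. Indeed, if $d^2=c$, then $t_i(d)e_i=c$ and $\sigma_it_i(d)\sigma_i=t_i(d)^{-1}$. So $t_i(d)\sigma_it_i(d)^{-1}=t_i(c)\sigma_i$.

**Quaternions.** For $x_i=a_i+b_i\ell$, the multiplication rule gives
$$T=\operatorname{Re}(a_1a_2a_3)-\sum_i\operatorname{Re}(b_{i+1}a_i\bar b_{i+2}).$$
Identify $SU(2)$ with the unit quaternions. The formula shows that $Q=SU(2)^3$ embeds in $K$ by
$$a_i\mapsto q_{i+1}a_i\bar q_{i+2},\qquad b_i\mapsto b_i\bar q_i. \tag{2}$$
It also shows that the maps $(a_i,b_i)\mapsto(a_i,q_0b_i)$ form a further copy of $SU(2)$ in $K$, commuting with $Q$. Conjugation by $S_3$ permutes the three factors of $Q$.

By (2), $Q$ is transitive on pairs of unit quaternions in $V_i\times V_j$ for $i\neq j$. Thus a standard element over $s$ is $Q$-conjugate to $s$ exactly when its marks lie in $\mathbb H$.

## 3. Monodromy

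Let $\Gamma$ be the group of all lifts to $\widetilde X$ of elements of $S_3$. The projection $\mu:\Gamma\to S_3$ has kernel $\pi$. Since $X/S_3=\mathbb P^1$, loops around the branch points give a presentation
$$\Gamma=\langle\gamma_1,\dots,\gamma_n\mid\gamma_j^{m_j}=1,\ \gamma_1\cdots\gamma_n=1\rangle,$$
where $s_j=\mu(\gamma_j)$ has order $m_j\in\{2,3\}$. The non-trivial point stabilisers in $\Gamma$ are the conjugates of the groups $\langle\gamma_j\rangle$.

Let $R$ be the compact space of homomorphisms $\rho:\Gamma\to\widehat K$ such that each $\rho(\gamma_j)$ is standard over $s_j$. The *marks of $\rho$* are those of the $\rho(\gamma_j)$. Call $\rho$ *quaternionic* if all its marks lie in $\mathbb H$. Write $A_\rho$ for the centraliser of $\rho(\pi)$ in $K$.

The $s_j$ generate $S_3$, so some $\gamma_j$ is an involution. Fix conjugates $\beta_1,\beta_2$ of it with $\mu(\beta_i)=\sigma_i$. Together with $\pi$ they generate $\Gamma$. Call $\rho$ *normalised* if $\rho(\beta_i)=\sigma_i$ for $i=1,2$.

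By Lemma 1, any $\rho\in R$ can be normalised by conjugation in $K$. A quaternionic $\rho$ can be normalised by conjugation in $Q$. If $\rho$ is normalised, then $\rho(\Gamma)=\rho(\pi)S_3$, and $S_3$ normalises $A_\rho$.

**Lemma 2.** *Let $\rho$ be normalised. If $t_i(c)\in A_\rho$ for some $i$, then $t_j(d)\in A_\rho$ for every $j$ and every $d\in\mathbb R[c]$ of norm 1.*

*Proof.* Conjugating by 3-cycles puts all three $t_j(c)$ in $A_\rho$. So on each $V_j$, the group $\rho(\pi)$ commutes with left and right multiplication by $\bar c$. By linearity, it commutes with left and right multiplication by every element of $\mathbb R[c]=\mathbb R+\mathbb R\bar c$. ∎

The next proposition is the heart of the proof.

**Proposition 3.** *For $\rho\in R$ the following are equivalent:*

1. *$A_\rho\ne Z$;*
2. *some $z\ne1$ in $K$ commutes with $\rho(\Gamma)$;*
3. *$\rho$ is $K$-conjugate to a quaternionic representation;*
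4. *$A_\rho$ is infinite.*

*Proof.* We may assume that $\rho$ is normalised.

$1\Rightarrow2$. It suffices to find $z\neq1$ in $A_\rho\cap G_2$. Take $k\in A_\rho\setminus Z$. If $ke_1$ and $ke_2$ are both real, multiply $k$ by an element of $Z$ so that it fixes $e_1$ and $e_2$. This gives $z$.

Otherwise some $c=ke_i$ is not real, and $t_i(c)=k\sigma_ik^{-1}\sigma_i\in A_\rho$. The field $\mathbb R[c]\cong\mathbb C$ contains a primitive cube root of unity $\omega$. By Lemma 2 and (1), $z=u(\omega)$ lies in $A_\rho\cap G_2$. It is non-trivial because $\omega$ is not central in $\mathbb O$.

$2\Rightarrow3$. The element $z$ commutes with $S_3$, so it is an automorphism of $\mathbb O$. It fixes every mark of $\rho$. The marks therefore lie in a proper subalgebra, which an element of $G_2$ moves into $\mathbb H$.

$3\Rightarrow4$. If $\rho$ is quaternionic, then $\rho(\pi)\subset Q$, and $Q$ commutes with a copy of $SU(2)$.

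$4\Rightarrow1$ holds because $Z$ is finite. ∎

Two more lemmas supply injectivity and non-emptiness.

**Lemma 4.** *If $\rho,\rho'\in R$ have $K$-conjugate restrictions to $\pi$, then they are $K$-conjugate. If moreover both are quaternionic, then they are $Q$-conjugate.*

*Proof.* Assume that $\rho$ is normalised and $\rho'|_\pi=\rho|_\pi$. For each $\gamma$, the elements $\rho(\gamma)$ and $\rho'(\gamma)$ induce the same automorphism of $\rho(\pi)$. So $\rho'(\gamma)\rho(\gamma)^{-1}\in A_\rho$.

Thus $\rho'(\beta_1)=t_1(a)\sigma_1$ with $t_1(a)\in A_\rho$. By Lemma 2, $t_2(\bar a)\in A_\rho$, and this element sends $e_1$ to $a$. Conjugating $\rho'$ by its inverse, we may assume that $\rho'(\beta_1)=\sigma_1$.

Now $\rho'(\beta_2)=t_2(b)\sigma_2$ with $t_2(b)\in A_\rho$. Choose $c\in\mathbb R[b]$ with $c^3=b$. Then $u(c)\in A_\rho$ fixes $e_1$ and sends $e_2$ to $b$. It conjugates $\rho$ to $\rho'$ on $\pi$, $\beta_1$ and $\beta_2$, hence on $\Gamma$.

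For the second assertion, normalise both representations within $Q$. A conjugating element $k$ then lies in $G_2$. It maps the subalgebra $D\subset\mathbb H$ generated by the marks of $\rho$ into $\mathbb H$. By the Skolem–Noether theorem, $k|_D$ is $x\mapsto qx\bar q$ for some unit quaternion $q$. So $(q,q,q)\in Q$ also carries the marks of $\rho$ to those of $\rho'$. ∎

**Lemma 5.** *Some $\rho\in R$ has $A_\rho=Z$.*

*Proof.* In the list $s_1,\dots,s_n$, replace each 3-cycle by two transpositions with that product. By Riemann–Hurwitz for $C$, we get $2g+4$ transpositions. They generate $S_3$ and have product 1.

It suffices to lift this list to standard involutions with product 1 and trivial common centraliser in $K$. Indeed, by Lemma 1, the product of two standard involutions over distinct transpositions is standard, and it has the same centraliser as the pair. Multiplying the pairs back together therefore gives $\rho\in R$ with trivial centraliser, and Proposition 3 applies.

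The existence of such a lift is unaffected by simultaneous conjugation, or by the invertible moves $(x,y)\mapsto(xyx^{-1},x)$ on adjacent entries. By the Lüroth–Clebsch normal form [Fu, §1], these operations bring any list of transpositions generating $S_3$ with product 1 to $(\sigma_2,\sigma_2,\sigma_1,\dots,\sigma_1)$.

Lift this list to $\sigma_2,\sigma_2$, followed by $g+1\ge4$ pairs of equal standard involutions whose marks include $1,\mathbf i,\mathbf j,\ell\in V_1$. An element of the common centraliser fixes $e_1$ and $e_2$, so it is an automorphism of $\mathbb O$. It fixes the generators $\mathbf i,\mathbf j,\ell$, so it is trivial. ∎

## 4. Proof of the theorem

### Step 1. Polystable Galois bundles come from $R$

For $\rho\in R$, let $\Gamma$ act on $\widetilde X\times G$ by
$$\gamma(x,h)=\bigl(\gamma x,\ \rho(\gamma)\,h\,\mu(\gamma)^{-1}\bigr). \tag{3}$$
The quotient by $\pi$ is a polystable Galois bundle $F_\rho$. Condition (L) holds because the $\rho(\gamma_j)$ are standard.

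Conversely, suppose that $F_\phi$ has a Galois structure. Each $s\in S_3$ gives an isomorphism between $F_\phi$ and its twisted pull-back, and this isomorphism is flat by (M2). So the action has the form (3) for a homomorphism $\rho:\Gamma\to G\rtimes S_3$ extending $\phi$. Its image has compact closure, since $\pi$ has finite index. After conjugating by an element of $G$, we may assume that the image lies in the maximal compact subgroup $\widehat K$.

By (L), the map $h\mapsto\rho(\gamma_j)hs_j^{-1}$ has a fixed point in $G$. This map commutes with the polar projection $G\to K$, so it has a fixed point in $K$. Thus $\rho(\gamma_j)$ is standard, and $\rho\in R$.

By Lemma 5 and (M2), the stable part $\mathcal N^s$ of $\mathcal N_C$ is non-empty.

### Step 2. The points of $\mathcal N_C$

Every Galois bundle $F$ has an equivariant $C^\infty$ section. To see this, let $s$ generate the stabiliser of a ramification point $x$, and let $y\in F_x$ be fixed by $s$. Exponentiating an $s$-invariant complement to $T_yF_x$, for an invariant metric, gives an equivariant section near $x$. Transport it around the orbit of $x$.

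Away from the branch points, equivariant sections are sections of the fibre bundle $F/S_3\to\mathbb P^1$. The fibre $G$ is connected and simply connected, and the base has real dimension 2. So the sections chosen near the branch points extend.

Put $\mathfrak g=\operatorname{Lie}G$ and $\Omega=\Omega^{0,1}(X,\mathfrak g)$. For $\alpha\in\Omega$, let $F_\alpha$ be $X\times G$ with holomorphic structure $\bar\partial+\alpha$. We have shown that the Galois bundles are exactly the $F_\alpha$ with $\alpha\in\Omega^{S_3}$, carrying the diagonal action.

Let $F_{\alpha_0}$ be a semistable Galois bundle and $F_{\alpha_1}$ a stable one. By (M1), the Galois bundles $F_{(1-t)\alpha_0+t\alpha_1}$ are stable for all $t$ outside a closed discrete subset of $\mathbb C$. Hence $\mathcal N^s$ is connected and dense in $\mathcal N_C$.

The image of $R$ in $M$ is compact. By Step 1 it lies in $\mathcal N_C$ and contains $\mathcal N^s$, so it equals $\mathcal N_C$. Thus $\mathcal N_C$ is compact, and Lemma 4 gives a bijection
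$$R/K\longrightarrow\mathcal N_C. \tag{4}$$
With Step 1, this proves the second sentence of (a).

### Step 3. The non-stable locus

For a semistable $SL_2$-bundle $E$ on $C$, define $F_E$ by extending the structure group of $(p_1^*E,p_2^*E,p_3^*E)$ along the complexification $SL_2^3\to G$ of (2). By (2), its rank 8 bundles are those in (b). They are semistable, hence so is $F_E$. The construction works in families, so it gives a morphism $\mathcal{SU}_C(2)\to M$.

Now remove the branch points from $\mathbb P^1$ and their preimages from $C$. Given a flat $SU(2)$-bundle $E$ on the punctured curve, choose frames in its three fibres over a base point of $\mathbb P^1$. Parallel transport lifts the permutation monodromy of $C\to\mathbb P^1$ to $Q\rtimes S_3$. This identifies isomorphism classes of such bundles with $Q$-conjugacy classes of lifts.

The bundle $E$ has trivial monodromy at all punctures over the $j$-th branch point exactly when some choice of frames is simply permuted by the $j$-th loop. This says that the image of that loop is $Q$-conjugate to $s_j$. Therefore flat $SU(2)$-bundles $E$ on $C$ correspond to $Q$-conjugacy classes of quaternionic $\rho\in R$. The restriction $\rho|_\pi$ is the monodromy of $(p_1^*E,p_2^*E,p_3^*E)$, so $F_\rho=F_E$.

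By Lemma 4, our morphism is injective. By (4), (M2) and Proposition 3, its image is $\mathcal N_C\setminus\mathcal N^s$, and every bundle in $\mathcal N^s$ has automorphism group $Z$. This proves (b) and the last sentence of (c).

### Step 4. Smoothness and dimension

Pull-back and triality together define an algebraic action of $S_3$ on $M$, with $s[F_\alpha]=[F_{s\alpha}]$. Clearly $\mathcal N_C\subset M^{S_3}$.

Let $F_\alpha$ be a stable Galois bundle, and put
$$D_\alpha=\bar\partial+\operatorname{ad}\alpha:\ \Omega^0(X,\mathfrak g)\to\Omega .$$
Choose an $S_3$-invariant complement $U\cong H^1(X,\operatorname{ad}F_\alpha)$ to the image of $D_\alpha$. Since $\operatorname{Aut}F_\alpha=Z$, (M3) shows that $\eta\mapsto[F_{\alpha+\eta}]$ is an equivariant chart of $M$ near $0\in U$.

In this chart $M^{S_3}$ is the linear subspace $U^{S_3}$, and every point of that subspace is a Galois bundle. So near $[F_\alpha]$ the set $\mathcal N_C$ coincides with $M^{S_3}$, and is smooth of dimension $\dim U^{S_3}$.

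As $\operatorname{Aut}F_\alpha$ is finite, $D_\alpha$ is injective. So $\dim U^{S_3}$ is minus the index of $D_\alpha$ on invariant sections. The term $\operatorname{ad}\alpha$ has order zero and does not affect this index. We may therefore compute it at $\alpha=0$.

By Lemma 1, a 3-cycle and the whole of $S_3$ have the same 14-dimensional fixed space in the 28-dimensional space $\mathfrak g$. So $\mathfrak g$ is the sum of 14 trivial representations and 7 copies of the two-dimensional irreducible one. Equivalently,
$$\mathfrak g\cong\bigl(\mathbb C\oplus\mathbb C[S_3/\langle\sigma_1\rangle]\bigr)^{\oplus7}.$$
Since $X/S_3=\mathbb P^1$ and $X/\sigma_1=C$, the index is
$$7\chi(\mathcal O_{\mathbb P^1})+7\chi(\mathcal O_C)=7+7(1-g)=14-7g .$$
This proves (c).

### Step 5. Projectivity

The connected set $\mathcal N^s$ is open in the quasi-projective variety $(M^s)^{S_3}$ by Step 4. It is closed there because $\mathcal N_C$ is compact. So it is a connected component, and hence a locally closed algebraic subvariety of $M$. Being smooth and connected, it is irreducible.

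The classical closure of a locally closed subvariety equals its Zariski closure. By Step 2, this closure is $\mathcal N_C$. Thus $\mathcal N_C$ is an irreducible closed subvariety of the projective variety $M$. This proves (a) and completes the proof. ∎
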